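\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{tikz}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\length}{{\rm length}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\per}{{\rm per}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\cf}{{\it cf.}}

\title[Length of self-contracted planar curves]
{Finite length of self-contracted planar curves by cutting corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Daniilidis, Ley and Sabourau
that the length of a bounded continuous self-contracted planar curve
is at most $8\pi+2$ times the distance between its endpoints. The
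proof consists in cutting one corner off a convex polygon. It gives
the constant $8\pi$ and makes no use of continuity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is concerned with the length of a class of planar curves
arising from gradient flows. Bounded gradient orbits of real-analytic
functions have finite length, by an inequality of S.~\L ojasiewicz
(see \cite{Loja93}). Convex functions need not satisfy this
inequality. To handle them, A.~Daniilidis, O.~Ley and
S.~Sabourau~\cite{DLS} singled out the following metric property of
their orbits.

\begin{definition}[Self-contracted curve]
Let $I\subset\R$ be an interval. A map $\gamma:I\to\R^n$, continuous
or not, is a \emph{self-contracted curve} if
\begin{equation}\label{eq:self}
\dist(\gamma(t_2),\gamma(t_3))\le\dist(\gamma(t_1),\gamma(t_3))
\qquad\text{whenever } t_1\le t_2\le t_3 \text{ lie in } I.
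\end{equation}
\end{definition}

Their main result \cite[Theorem~1.3]{DLS} states that
$\length(\gamma)\le(8\pi+2)\,D(\gamma)$ when such a curve is planar,
bounded and continuous, $D(\gamma)$ being the distance between its
endpoints. We prove it in a slightly stronger form.

\begin{theorem}[Main result]\label{thm:main}
Let $\gamma:I\to\R^2$ be a bounded self-contracted curve, not
necessarily continuous. Then the endpoints of $\gamma$ exist and
$$\length(\gamma)\le 8\pi\,D(\gamma).$$
\end{theorem}

The idea is the following. Take finitely many points of the curve, the
first two being $p$ and~$q$. The perpendicular bisector of $[p,q]$
separates $p$ from all the others, so it cuts a single corner off their
convex hull. This corner is not obtuse, so the cut shortens the
perimeter by at least a quarter of $\dist(p,q)$. Now discard $p$ and
repeat. The perimeter available at the start is at most
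$2\pi D(\gamma)$.
\smallskip

Let us compare this with the earlier proofs. The one in \cite{DLS}
works annulus by annulus, sorts the segments of a fine polygonal
approximation into horizontal and vertical ones, and estimates the two
families through seven lemmas.

The use of the convex hull of the remaining part of the curve is due to
P.~Manselli and C.~Pucci~\cite{MP}, and so is the angle property of
Lemma~\ref{lem:angle}. For planar curves already known to be
rectifiable, they bound the length by the perimeter of the hull.
C.~Icking, R.~Klein and E.~Langetepe~\cite{IKL} obtained the same bound
for what they call self-approaching curves, together with the optimal
ratio $5.3331\ldots$ of length to $D(\gamma)$; see also \cite{AAIKLR}.
Thus $8\pi$ is not the best known constant for continuous curves. The
sharp perimeter bound, however, depends on how the curve behaves at
arbitrarily small scales, and it is false for finite sequences
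(see Section~\ref{sec:ex}).

Finiteness of the length in $\R^n$ was proved by A.~Daniilidis,
G.~David, E.~Durand-Cartagena and A.~Lemenant~\cite{DDDL} and, for
continuous curves, by M.~Longinetti, P.~Manselli and
A.~Venturi~\cite{LMV}. Arbitrary norms are treated in~\cite{ST}. The
shortest proofs we know are those of S.~Ohta~\cite[Section~2]{Ohta} and
of P.~Richt\'arik and H.~Li~\cite[Appendix~C.11]{RL}. Both start from
the angle property, use a further lemma to find a direction making a
uniformly acute angle with all the chords to later points, and show
that this direction may be perturbed. The first then integrates over
the sphere, while the second sorts the points according to a finite net
of directions and sums over each class. For $n=2$, both give constants
well above $8\pi+2$.
\smallskip

Our key estimate, Lemma~\ref{lem:cut}, is an explicit planar form of
the mean width inequality of \cite[proof of Theorem~3.3, Claim~1]{DDDL},
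and the half-plane bounded by the bisector already appears in
\cite{DLS} and~\cite{DDDL}. The contribution of this note is to read
that estimate off the one triangle which the bisector removes. No
direction has to be selected or perturbed, and there is no net,
integration or differentiation. The constant of \cite{DLS} comes out
with no further work. The argument is specific to the plane.
\smallskip

Section~\ref{sec:basic} records two elementary facts, and
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.
The last two sections are complements: the application to gradient
orbits is recalled in Section~\ref{sec:grad}, and the counter-example
mentioned above is given in Section~\ref{sec:ex}.

\bigskip

\textit{Notations}. We write $\langle\cdot,\cdot\rangle$ for the scalar
product of $\R^2$, $|xy|=\dist(x,y)$ for the Euclidean distance and
$[x,y]$ for the closed segment from $x$ to~$y$. A \emph{convex polygon}
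is the convex hull $K=\conv(S)$ of a nonempty finite set $S$, and
$\per(K)$ is its perimeter. As usual, a segment counts as a polygon
with two coinciding sides, so that its perimeter is twice its length,
and a point has perimeter zero.

\section{Self-contracted curves and convex polygons}\label{sec:basic}

The length of $\gamma:I\to\R^2$ is
$$\length(\gamma)=\sup\ \sum_{i=0}^{k-1}\dist(\gamma(t_i),\gamma(t_{i+1})),$$
where $t_0<\dots<t_k$ ranges over the finite subdivisions of~$I$. The
\emph{endpoint} of $\gamma$ at an end of $I$ is the value of $\gamma$
there if that end belongs to $I$, and the limit of $\gamma$ otherwise.

\begin{lemma}[No obtuse angle, \cf~\cite{MP}]\label{lem:angle}
Let $\gamma$ be self-contracted, and let $p=\gamma(t_1)$,
$y=\gamma(t_2)$, $z=\gamma(t_3)$ with $t_2,t_3\ge t_1$. Then
$\langle y-p,z-p\rangle\ge0$.
\end{lemma}

\begin{proof}
By symmetry we may assume $t_2\le t_3$. Then $|yz|\le|pz|$ by
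\eqref{eq:self}, whence
$2\langle y-p,z-p\rangle=|py|^2+|pz|^2-|yz|^2\ge0$.
\end{proof}

The second fact goes back to Archimedes.

\begin{lemma}[Monotonicity of the perimeter]\label{lem:mono}
If a convex polygon $K$ lies in a convex polygon or closed disk $C$,
then $\per(K)\le\per(C)$.
\end{lemma}

\begin{proof}
One obtains $K$ by intersecting $C$ successively with finitely many
closed half-planes. Each cut replaces an arc of the boundary by its
chord, which is not longer.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $\gamma:I\to\R^2$ be self-contracted. Fix a subdivision
$t_0<\dots<t_k$ of $I$ and set
$$p_i:=\gamma(t_i),\qquad K_i:=\conv\{p_i,p_{i+1},\dots,p_k\}.$$

\begin{lemma}[Cutting a corner]\label{lem:cut}
For $0\le i<k$, we have
$$\per(K_i)-\per(K_{i+1})\ge\tfrac14\,|p_ip_{i+1}|.$$
\end{lemma}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=1.35]
\fill[gray!20] (2.4,0)--(3.4,-0.6)--(6,1.6)--(4.6,2.4)--cycle;
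\draw (0,0)--(3.4,-0.6)--(6,1.6)--(4.6,2.4)--cycle;
\draw[dashed] (1.2,-0.9)--(1.2,2.2);
\draw[dotted] (0,0)--(2.4,0);
\draw[very thick] (0,0)--(1.2,-0.212)--(1.2,0.626)--cycle;
\foreach \x/\y in {0/0,2.4/0,3.4/-0.6,6/1.6,4.6/2.4}
  \fill (\x,\y) circle (1.2pt);
\node[left] at (0,0) {$p$};
\node[above left] at (2.4,0) {$q$};
\node[below] at (3.4,-0.6) {$y$};
\node[above] at (4.6,2.4) {$z$};
\node[below left] at (1.2,-0.212) {$a$};
\node[above left] at (1.2,0.626) {$b$};
\node[right] at (1.25,1.95) {$H$};
\node at (4.2,0.95) {$K_{i+1}$};
\end{tikzpicture}
\caption{The bisector of $[p,q]$ cuts the triangle $apb$ off $K_i$.}
\label{fig:1}
\end{figure}

\begin{proof}
Write $p=p_i$ and $q=p_{i+1}$. If $p=q$, both sides vanish. Otherwise,
by \eqref{eq:self}, the half-plane
$H=\{x\in\R^2\mid |qx|\le|px|\}$ contains $p_{i+1},\dots,p_k$, and it
does not contain~$p$. Hence $K_{i+1}\subset K_i\cap H$, and $p$ is a
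vertex of $K_i$, the only one outside~$H$.

The two sides of $K_i$ at $p$ end at points
$y,z\in\{p_{i+1},\dots,p_k\}$, so they meet the line $\partial H$ at
points $a$ and $b$, labelled so that $|pa|\le|pb|$,
\cf~Fig.~\ref{fig:1}. (If $K_i$ is a segment, then $y=z$ and $a=b$.)
Passing from $K_i$ to $K_i\cap H$ replaces the broken line $apb$ by
$[a,b]$. Thus, by Lemma~\ref{lem:mono} (Monotonicity of the perimeter),
\begin{equation}\label{eq:cut}
\per(K_i)-\per(K_{i+1})\ge|pa|+|pb|-|ab|.
\end{equation}
By Lemma~\ref{lem:angle} (No obtuse angle), the angle at $p$ is at most
$\frac{\pi}{2}$. Since $|pa|\le|pb|$, this gives
$$|ab|^2\le|pa|^2+|pb|^2\le\left(\tfrac12|pa|+|pb|\right)^2 .$$
The right-hand side of \eqref{eq:cut} is therefore at least
$\frac12|pa|$. Finally, $|pa|\ge\frac12|pq|$ because $a$ lies on the
perpendicular bisector of $[p,q]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
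By \eqref{eq:self}, the polygon $K_0$ lies in the closed disk with
center $p_k$ and radius $|p_0p_k|$. Summing the inequalities of
Lemma~\ref{lem:cut} (Cutting a corner) and applying
Lemma~\ref{lem:mono}, we get
\begin{equation}\label{eq:sum}
\sum_{i=0}^{k-1}|p_ip_{i+1}|\le4\,\per(K_0)
\le8\pi\,\dist(\gamma(t_0),\gamma(t_k)).
\end{equation}
As $\gamma$ is bounded, its length is finite, and so its endpoints
exist by the Cauchy criterion. Adding points to a subdivision does not
decrease the left-hand side of \eqref{eq:sum}. We may thus add a first
and a last point equal to, or tending to, the ends of $I$, and we
obtain $\length(\gamma)\le8\pi\,D(\gamma)$.
\end{proof}

\section{Gradient systems}\label{sec:grad}

For completeness, we recall from \cite{DLS} how the main result applies
to convex functions.

\begin{corollary}[Convex gradient system]
Let $f:\R^2\to\R$ be a convex $C^1$ function which attains its minimum.
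Then every solution $\gamma:[0,T)\to\R^2$, $T\le+\infty$, of
$\dot\gamma=-\nabla f(\gamma)$ has finite length.
\end{corollary}

\begin{proof}
The function $f\circ\gamma$ is nonincreasing. Whenever
$f(z)\le f(\gamma(t))$, convexity gives
$$\frac12\,\frac{d}{dt}\,\dist(\gamma(t),z)^2
=\langle\nabla f(\gamma(t)),z-\gamma(t)\rangle
\le f(z)-f(\gamma(t))\le0 .$$
Taking for $z$ a minimizer shows that $\gamma$ is bounded. Taking
$z=\gamma(t_3)$ and $t\le t_3$ shows that it is self-contracted. Hence
Theorem~\ref{thm:main} applies.
\end{proof}

\section{A counter-example}\label{sec:ex}

The factor $4$ in \eqref{eq:sum} cannot be replaced by the factor $1$
which \cite{MP} and \cite{IKL} obtain in the continuous setting. Define
$$p_0=(0,0),\quad p_1=\left(\tfrac{\sqrt3}{2},\tfrac12\right),\quad
p_2=\left(\tfrac{\sqrt3-1}{2},\tfrac{3-\sqrt3}{2}\right),\quad
p_{i+3}=p_i+(0,1),$$
and let $s=\sqrt{2-\sqrt3}=0.517\ldots$ The distances between nearby
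terms are as follows.
$$
\begin{array}{c|ccc}
i \bmod 3 & |p_ip_{i+1}| & |p_ip_{i+2}| & |p_ip_{i+3}|\\ \hline
0 & 1 & \sqrt3-1 & 1\\
1 & s & 1 & 1\\
2 & s & 1 & 1
\end{array}
$$
The table shows that $|p_{i+1}p_j|\le|p_ip_j|$ for $i<j\le i+3$. Since
$p_{i+1}$ lies higher than $p_i$, this inequality persists when $p_j$
is moved upwards, so it holds for all $j>i$. Consequently,
$t\mapsto p_{\lfloor t\rfloor}$ is self-contracted on $[0,3m]$ for
every integer $m\ge1$. Its length is $(1+2s)\,m>2.03\,m$, whereas its
image lies in a rectangle of perimeter $2m+\sqrt3$. For $m=100$, the
length exceeds the perimeter of the convex hull.

\begin{thebibliography}{99}

\bibitem{AAIKLR}\textsc{Aichholzer, O., Aurenhammer, F., Icking, C.,
Klein, R., Langetepe, E. \& Rote, G.,} Generalized self-approaching
curves, \textit{Discrete Appl. Math.} \textbf{109} (2001), 3--24.

\bibitem{DDDL}\textsc{Daniilidis, A., David, G., Durand-Cartagena, E.
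\& Lemenant, A.,} Rectifiability of self-contracted curves in the
Euclidean space and applications, \textit{J. Geom. Anal.} \textbf{25}
(2015), 1211--1239.

\bibitem{DLS}\textsc{Daniilidis, A., Ley, O. \& Sabourau, S.,}
Asymptotic behaviour of self-contracted planar curves and gradient
orbits of convex functions, \textit{J. Math. Pures Appl.} \textbf{94}
(2010), 183--199.

\bibitem{IKL}\textsc{Icking, C., Klein, R. \& Langetepe, E.,}
Self-approaching curves, \textit{Math. Proc. Cambridge Philos. Soc.}
\textbf{125} (1999), 441--453.

\bibitem{Loja93}\textsc{\L ojasiewicz, S.,} Sur la g\'eom\'etrie semi-
et sous-analytique, \textit{Ann. Inst. Fourier} \textbf{43} (1993),
1575--1595.

\bibitem{LMV}\textsc{Longinetti, M., Manselli, P. \& Venturi, A.,} On
steepest descent curves for quasi convex families in $\R^n$,
\textit{Math. Nachr.} \textbf{288} (2015), 420--442.

\bibitem{MP}\textsc{Manselli, P. \& Pucci, C.,} Maximum length of
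steepest descent curves for quasi-convex functions, \textit{Geom.
Dedicata} \textbf{38} (1991), 211--227.

\bibitem{Ohta}\textsc{Ohta, S.,} Self-contracted curves in
CAT(0)-spaces and their rectifiability, \textit{J. Geom. Anal.}
\textbf{30} (2020), 936--967.

\bibitem{RL}\textsc{Richt\'arik, P. \& Li, H.,} A sharper theory of
ball-proximal optimization: convergence and radius selection, preprint
arXiv:2609.35147 (2026).

\bibitem{ST}\textsc{Stepanov, E. \& Teplitskaya, Y.,} Self-contracted
curves have finite length, \textit{J. London Math. Soc.} \textbf{96}
(2017), 455--481.

\end{thebibliography}
\end{document}
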